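\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hk}{\mathcal{B}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\asl}{\hat{\mathfrak{sl}}_l}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\quiv}[2]{\mathfrak{M}_{\zeta_{#1}}(#2)}

\title{Hecke correspondences and Frenkel-Kac construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagao proved that Nakajima's action of $\asl$ on the cohomology of cyclic quiver varieties is the Frenkel-Kac construction applied to the Heisenberg action for Hilbert schemes of the $A_{l-1}$ resolution.
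We give a short proof, for equivariant and for ordinary cohomology, without Young diagrams, symmetric functions or fermions.
The Hecke correspondence is a tautological Chern class, and on the Hilbert schemes the same Chern class is the vertex operator.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper compares two actions of $\asl$ which come from the cyclic quiver.

\medskip

The quiver varieties $\quiv{}{\bv}$ with one-dimensional framing depend on a stability parameter $\zeta$.
For one choice $\zeta_0$, Hecke correspondences make $\asl$ act on their cohomology (\cite{N98}).
For another choice $\zeta_\infty$, they are the Hilbert schemes of points on the minimal resolution $M$ of $\C^2/(\Z/l\Z)$.
There a Heisenberg algebra acts (\cite{N97}, \cite{Gr}), and the \textbf{Frenkel-Kac construction} (\cite{FK}) produces a second action of $\asl$.
The varieties for $\zeta_0$ and $\zeta_\infty$ are diffeomorphic, and Nagao's theorem (\cite{Nagao}) says that the diffeomorphism identifies the two actions.

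Nagao computes both actions in bases of $S^1$-fixed points.
On one side he evaluates the matrix entries of the Hecke operators.
On the other he uses the identification of fixed points with products of Schur functions (\cite{V}, \cite{QW}), and expands the vertex operators by the boson-fermion correspondence.
He then matches the two bases through cores and quotients of partitions.

\medskip

We neither compute these matrices nor match the bases. Our argument has three steps.
\begin{enumerate}
\item The class of a Hecke correspondence is a Chern class of a virtual bundle $N$ made of tautological bundles. The diffeomorphism preserves tautological bundles, so it carries this class to the same Chern class for $\zeta_\infty$.
\item For $\zeta_\infty$, a telescoping sum gives $N-1=\chi(L)-\chi(J',J\otimes L)$, where $J,J'$ are ideal sheaves and $L$ is the line bundle on $M$ attached to a root.
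\item By a degree count, the top Chern class of $\chi(L)-\chi(J',J\otimes L)$ is the vertex operator.
\end{enumerate}
We quote the constructions needed to state the theorem, the localization theorem, and Nakajima's description of the Hecke correspondence as a zero locus. All of these are inputs of \cite{Nagao} as well. No result proved in \cite{Nagao} is used.

\medskip

The statement in the third step is a case of a theorem of Carlsson and Okounkov (\cite{CO}), and we prove it in full.
Two ideas of the proof are theirs: factorization over the fixed points of a toric surface, and the use of a compact surface to constrain the factors.
They run an induction whose initial cases need Lehn's formula and Jack polynomials.
We take a logarithm instead, a familiar device for Hilbert schemes (see \cite{EGL}), and then only the case $L=\OO$ and one transversal intersection remain.

The idea that vertex operators should come from modifying sheaves along curves goes back to \cite{Gr}.
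Licata and Savage (\cite{LS}), working with sheaves on $\PP^2$, pointed out that their tautological complex is related both to the class of \cite{CO} and to Nakajima's complex for Hecke correspondences.
They predicted that such complexes would realize the vertex operator constructions of the basic representation; see also \cite{Le}.
The operators of \cite{CO} on $M$ are studied in \cite{PSS}, and an analogue of the present problem for K3 surfaces in \cite{D}.
We have not seen the first two steps used to compare the two stability parameters.

\medskip

Notation is fixed in \S\ref{pre}, and \S\ref{secFK} recalls the Frenkel-Kac construction.
The first two steps occupy \S\ref{secQ}.
The third step is \S\ref{secCO}, and the theorem for equivariant cohomology follows in \S\ref{mainec}.
Ordinary cohomology is treated in \S\ref{ordinary}.

\section{Preliminaries}\label{pre}

\subsection{Notations for roots}

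Let $l\geq 2$ and $I=\Z/l\Z$.
Let $Q$ be the root lattice of type $A_{l-1}$, with simple roots $\alpha_1,\dots,\alpha_{l-1}$, and put $\alpha_0=-\alpha_1-\dots-\alpha_{l-1}$.
The coordinate vectors of $\Z^I$ are $\be_i$, and $\delta=\sum\be_i$.
For $\bv\in\Z^I$ put
\[
\beta(\bv)=-\sum_{i\in I}v_i\alpha_i,\qquad n(\bv)=v_0-\tfrac12\bigl(\beta(\bv),\beta(\bv)\bigr).
\]
This is a bijection $\Z^I\to Q\times\Z$. We have
\begin{equation}\label{parity}
n(\bv+\be_i)-n(\bv)=v_{i-1}-2v_i+v_{i+1}-1+\delta_{i0}.
\end{equation}

\subsection{Notations for localization}\label{loc}

Cohomology has complex coefficients.
Let a torus act on a smooth variety $X$ with finitely many fixed points.
The \textbf{localized} cohomology is the equivariant cohomology tensored with the field of rational functions in the equivariant parameters.
A localized class is determined by its restrictions to the fixed points (\cite{AB}). Put
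\[
\int_X a=\sum_P\frac{a|_P}{\mathrm{eu}(T_PX)},\qquad \langle a,b\rangle=\int_X ab,
\]
where $\mathrm{eu}$ is the product of the weights. The pairing is nondegenerate.
If $X$ is compact and $a$ is a non-localized class, then $\int_Xa$ is a polynomial.

A class $K$ on $X\times X'$ is the \textbf{kernel} of the operator defined by $\langle Ka,b\rangle=\int K\cdot(a\boxtimes b)$.
If $K$ is the class of an invariant subvariety which is proper over $X'$, this is the usual convolution.
In that case it is also defined before localization and on ordinary cohomology.

For an equivariant sheaf or $K$-class $E$, we write $E^*$ for its dual in $K$-theory and $E_P$ for its $K$-theoretic restriction to a fixed point.
Put $\Delta_P=\sum_j(-1)^j\Lambda^jT_P^*X$.
If $E$ is supported at $P$, then $E_P=\Delta_P\cdot\chi(E)$ by the Koszul resolution.

\section{Frenkel-Kac construction}\label{secFK}

We recall the construction and write down its Chevalley generators.

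\subsection{The affine Lie algebra}

Let $\varepsilon\colon Q\times Q\to\{\pm1\}$ be the bimultiplicative map such that, for $1\leq i,j\leq l-1$, we have $\varepsilon(\alpha_i,\alpha_j)=-1$ exactly when $j=i$ or $j=i+1$. Then
\[
\varepsilon(\pm\alpha_i,\beta(\bv))=(-1)^{v_i+v_{i+1}}\qquad(i\in I).
\]
As in \cite[\S7.8]{Kac}, take root vectors $X_\alpha\in\mathfrak{sl}_l$ such that $[X_\alpha,X_{-\alpha}]=-\alpha$, and $[X_\alpha,X_{\alpha'}]=\varepsilon(\alpha,\alpha')X_{\alpha+\alpha'}$ when $\alpha+\alpha'$ is a root.
The Chevalley generators of $\asl=\mathfrak{sl}_l[\tau^{\pm1}]\oplus\C c\oplus\C d$ are
\[
e_i=X_{\alpha_i},\quad f_i=-X_{-\alpha_i}\quad(i\neq0),\qquad
e_0=-X_{\alpha_0}\tau,\quad f_0=X_{-\alpha_0}\tau^{-1}.
\]

\subsection{Vertex operators}\label{FK}

Let $H=\bigoplus_{n\geq0}H_n$ have operators $\alpha(m)\colon H_n\to H_{n-m}$ $(m\neq0)$, additive in $\alpha\in Q$, such that
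\begin{equation}\label{heis}
[\alpha(m),\alpha'(m')]=m\,\delta_{m+m',0}\,(\alpha,\alpha').
\end{equation}
The \textbf{vertex operator} is
\[
\Gamma(\alpha)=\exp\Bigl(\sum_{m>0}\frac{\alpha(-m)}{m}\Bigr)\exp\Bigl(-\sum_{m>0}\frac{\alpha(m)}{m}\Bigr).
\]
Each of its components $H_n\to H_{n'}$ is a finite sum, and is denoted by the same symbol.
Write $\C Q\otimes H=\bigoplus_\bv F_\bv$ with $F_\bv=[\beta(\bv)]\otimes H_{n(\bv)}$.

\begin{thm}[\cite{FK}, {\cite[\S14.8]{Kac}}]
There is an action of $\asl$ on $\C Q\otimes H$ as follows.
On $F_\bv$ the elements $c$, $d$ and $\alpha\in Q$ act by $1$, $-v_0$ and $(\alpha,\beta(\bv))$.
For $m\neq0$ the element $\alpha\tau^m$ acts by $\alpha(m)$.
The element $X_\alpha\tau^m$ acts by
\[
\varepsilon(\alpha,\beta)\,\Gamma(\alpha)\colon\ [\beta]\otimes H_n\longrightarrow[\beta+\alpha]\otimes H_{n-m-1-(\alpha,\beta)}.
\]
\end{thm}

With $s_i(\bv)=(-1)^{v_i+v_{i+1}+1+\delta_{i0}}$, the Chevalley generators therefore act by
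\begin{equation}\label{chev}
\begin{aligned}
e_i&=s_i(\bv)\,\Gamma(\alpha_i)\colon F_{\bv+\be_i}\to F_\bv,\\
f_i&=s_i(\bv)\,\Gamma(-\alpha_i)\colon F_\bv\to F_{\bv+\be_i}.
\end{aligned}
\end{equation}

\section{Quiver varieties}\label{secQ}

Here we express the Hecke correspondence through a tautological class $N$, and rewrite $N$ in terms of ideal sheaves on $M$ (Proposition \ref{key}).

\subsection{Tautological bundles}

\subsubsection{}
Let $V$ be an $I$-graded vector space of dimension $\bv$. Consider maps
\[
B\colon V_k\to V_{k+1},\quad \bar B\colon V_k\to V_{k-1},\quad a\colon\C\to V_0,\quad b\colon V_0\to\C
\]
with $[B,\bar B]+ab=0$.
They are semistable for $\zeta\in\R^I$ if every graded subspace $S$ invariant under $B,\bar B$ satisfies $\zeta\cdot\dim S\leq0$ when $b(S_0)=0$, and $\zeta\cdot\dim V/S\geq0$ when $\mathrm{Im}\,a\subset S$.
For generic $\zeta$ the moduli space $\quiv{}{\bv}$ is smooth of dimension $2n(\bv)$, and is empty if $n(\bv)<0$ (\cite{N94}).
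We write $V_k$ also for its tautological bundles.

The group $S^1$ acts by $(tB,t^{-1}\bar B,a,b)$, and the $V_k$ are equivariant.
Let $z$ be the character of $S^1$ for which $B\colon zV_k\to V_{k+1}$ and $\bar B\colon z^{-1}V_k\to V_{k-1}$ are equivariant.
For two $I$-graded bundles put
\begin{align*}
A^0(V',V)&=\bigoplus_k\Hom(V'_k,V_k),\\
A^1(V',V)&=\bigoplus_k\bigl(z^{-1}\Hom(V'_{k-1},V_k)\oplus z\Hom(V'_k,V_{k-1})\bigr).
\end{align*}
In $K$-theory we have
\begin{equation}\label{square}
2A^0(V',V)-A^1(V',V)=\sum_{k\in I}(V'_k-zV'_{k-1})^*\,(V_k-zV_{k-1}).
\end{equation}
On $\quiv{}{\bv}\times\quiv{}{\bv'}$, with tautological bundles $V$ and $V'$, define
\[
N=V_0+(V'_0)^*+A^1(V',V)-2A^0(V',V).
\]

\subsubsection{}\label{diffeo}
The quiver varieties are members of a family of hyper-K\"ahler quotients with parameter in $\R^3\otimes\R^I$.
The canonical diffeomorphism $\Phi$ between two generic members is obtained by trivializing this family, $S^1$-equivariantly, along a path of generic parameters (\cite{N94}).

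\begin{lem}
The map $\Phi$ preserves orientations, and $\Phi^*V_k\simeq V_k$ as topological $S^1$-equivariant bundles. In particular $\Phi\times\Phi$ preserves the Chern classes of $N$.
\end{lem}
\begin{proof}
The complex structure varies continuously along the path, which gives the first claim.
The group $\prod U(V_k)$ acts freely on the level sets of the moment map over the path.
So $V_k$ is an equivariant bundle on the whole family $\quiv{}{\bv}\times[0,1]$, and its restrictions to the two ends are isomorphic.
\end{proof}

\subsection{Hecke correspondences ($\zeta_0$-case)}

Let all entries of $\zeta_0$ be negative, so that stability means that $\mathrm{Im}\,a$ generates $V$.
Put $\bv'=\bv+\be_i$, $n=n(\bv)$ and $n'=n(\bv')$.
The \textbf{Hecke correspondence} $\Hk_i(\bv)\subset\quiv{0}{\bv}\times\quiv{0}{\bv'}$ consists of the pairs in which $V$ is a quotient of $V'$ as a framed representation.
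It is proper over both factors.

\begin{thm}[{\cite[\S5]{N98}}]
There is a complex of bundles
\[
A^0(V',V)\longrightarrow A^1(V',V)\oplus V_0\oplus(V'_0)^*\longrightarrow A^0(V',V)\oplus\OO
\]
whose first map is fibrewise injective and whose second map is surjective.
Its cohomology bundle has a section, transversal to the zero section, whose zero locus is $\Hk_i(\bv)$.
\end{thm}

(In \cite{N98} all matrices are transposed, so that quotients become subrepresentations.)
The maps and the section are given by $B,\bar B,a,b$ and are $S^1$-equivariant.
The bundle has class $N-1$ and rank $n+n'$. Hence, in equivariant cohomology,
\begin{equation}\label{hecke}
[\Hk_i(\bv)]=c_{n+n'}(N-1).
\end{equation}

\subsection{Hilbert schemes ($\zeta_\infty$-case)}

\subsubsection{}\label{ALE}
Fix a generic point $\zeta^\circ$ of the hyperplane $\zeta\cdot\delta=0$.
For each $\bv$, take a generic $\zeta_\infty$ sufficiently close to $\zeta^\circ$ with $\zeta_\infty\cdot\delta<0$.

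The surface $M=\quiv{\infty}{\delta}$ is the minimal resolution of $\C^2/(\Z/l\Z)$.
We call its tautological bundles $R_k$; here $R_0=\OO$.
There is an isomorphism $\alpha\mapsto C_\alpha$ from $Q$ to the group of divisors supported on the exceptional curves such that
\[
C_\alpha\cdot C_{\alpha'}=-(\alpha,\alpha'),\qquad c_1(R_j^*)\cdot C_{\alpha_i}=\delta_{ij}\quad(1\leq i,j\leq l-1)
\]
(\cite{Kr}, \cite{KN}).
If $\zeta^\circ_i>0$ for $i\neq0$, as in \cite{Nagao}, then $C_{\alpha_1},\dots,C_{\alpha_{l-1}}$ are the exceptional curves themselves.

The surface $M$ is toric for the torus $T\supset S^1$ which rescales $B$ and $\bar B$ separately.
It has $l$ fixed points $P_1,\dots,P_l$, each with $S^1$-weights $z^{\pm l}$. So $\Delta_P$ restricts to
\[
\Delta=(1-z^l)(1-z^{-l})=\Delta^*.
\]
The fixed points can be numbered so that
\begin{equation}\label{R}
(R_j)_{P_k}=z^j\quad(0\leq j<k),\qquad (R_j)_{P_k}=z^{j-l}\quad(k\leq j\leq l).
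\end{equation}
Indeed, by Lemma \ref{diffeo} this can be read off on $\quiv{0}{\delta}$, whose fixed points are the modules $\C[B,\bar B]/(B^k,B\bar B,\bar B^{l-k+1})$.

\subsubsection{}\label{monad}
A point $V$ of $\quiv{\infty}{\bv}$ defines a complex on $M$,
\[
A^0(R,V)\longrightarrow A^1(R,V)\oplus\OO\longrightarrow A^0(R,V),
\]
with maps $\xi\mapsto([B,\xi],[\bar B,\xi],b\xi)$ and $(\eta,\bar\eta,w)\mapsto[B,\bar\eta]-[\bar B,\eta]+aw$.

\begin{thm}[\cite{N07}]
This complex has cohomology only in the middle.
The cohomology sheaf $E$ is isomorphic to $J\otimes\OO(-C_{\beta(\bv)})$ for an ideal $J\subset\OO$ of colength $n(\bv)$.
The map $V\mapsto J$ is an isomorphism $\phi_\bv\colon\quiv{\infty}{\bv}\to M^{[n(\bv)]}$.
\end{thm}

The line bundle here is determined by $c_1(E)=\sum_j(\alpha_j,\beta(\bv))\,c_1(R_j^*)$.
The complex is $S^1$-equivariant on $\quiv{\infty}{\bv}\times M$, so $\phi_\bv$ is equivariant.

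\subsubsection{}\label{key}
We give $\OO(C_\alpha)$ its natural equivariant structure, for which $c_1(\OO(C_\alpha))=[C_\alpha]$.

\begin{prop}
Let $V\in\quiv{\infty}{\bv}$ and $V'\in\quiv{\infty}{\bv+\be_i}$ be $S^1$-fixed points, with ideals $J$ and $J'$, and let $L=\OO(-C_{\alpha_i})$. Then at $(V,V')$ we have
\[
N-1=\sum_{P}L_P\,\frac{1-(J'_P)^*J_P}{\Delta}.
\]
\end{prop}
\begin{proof}
Put $U_k=z^{l-k}(V_k-zV_{k-1})$ for $1\leq k\leq l$, and define $U'_k$ likewise.
The sum of the $U_k$ telescopes to $(1-z^l)V_0$.
By \eqref{R}, the class $R_j-zR_{j-1}$ restricts at $P_k$ to $\delta_{jk}z^{k-l}(1-z^l)$.
So \eqref{square} gives
\[
E_{P_k}=1-(1-z^{-l})U_k,
\]
and similarly for the sheaf $E'$ of $V'$. Using \eqref{square} again,
\begin{equation}\label{ext}
\sum_P\frac{1-(E'_P)^*E_P}{\Delta}
=\sum_k\Bigl(\frac{U_k}{1-z^l}+\frac{(U'_k)^*}{1-z^{-l}}-(U'_k)^*U_k\Bigr)=N.
\end{equation}

We have $(E')^*E=\tilde L\,(J')^*J$ with $\tilde L=\det E\otimes(\det E')^*$.
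By Theorem \ref{monad}, $\tilde L$ is $L$ twisted by a character, since the invertible regular functions on $M$ are constant.
As $\det E_{P_k}=z^{-l(v_k-v_{k-1})}$, the weights of $\tilde L$ are $z^l$ at $P_i$, $z^{-l}$ at $P_{i+1}$ (indices modulo $l$), and $1$ elsewhere.
Their product is $1$.
The product of the weights of $L$ is also $1$, because for an exceptional curve $C$ the nontrivial weights of $\OO(C)$ are $z^l$ and $z^{-l}$.
Hence $\tilde L=L$, and
\[
\sum_P\frac{1-L_P}{\Delta}=\frac{2-z^l-z^{-l}}{\Delta}=1.
\]
Subtract this from \eqref{ext}.
\end{proof}

\section{Representations on equivariant cohomologies}

After recalling the two geometric actions, we show that the top Chern class of the right hand side of Proposition \ref{key} is a vertex operator (Theorem \ref{CO}).
The main theorem then reduces to a comparison of signs.

\subsection{Representation of the affine Lie algebra}\label{affine}

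Nakajima's action (\cite{N98}) on $\bigoplus_\bv H^*_{S^1}(\quiv{0}{\bv})$ is the following.
On the summand $\bv$ the elements $c$, $d$ and $\alpha\in Q$ act by $1$, $-v_0$ and $(\alpha,\beta(\bv))$.
The operator $e_i$ from $\bv+\be_i$ to $\bv$, and the operator $f_i$ from $\bv$ to $\bv+\be_i$, have the kernels
\begin{equation}\label{ef}
e_i=(-1)^{v_{i-1}+v_i}\,[\Hk_i(\bv)],\qquad f_i=s_i(\bv)\,[\Hk_i(\bv)].
\end{equation}

\subsection{Representation of the Heisenberg algebra}\label{heisenberg}

Let $S$ be one of the toric surfaces $M$, $\PP^2$, $\C^2$.
The torus $T$ has finitely many fixed points on $S^{[n]}$.
On $M^{[n]}$ the subgroup $S^1$ has the same fixed points (see \cite[\S3]{N16}), so for $M$ we may use either group.

For $m>0$ consider the cycle of dimension $2n+m+1$
\[
\{(J,J',p)\mid J'\subset J,\ \mathrm{supp}(J/J')=\{p\}\}\subset S^{[n]}\times S^{[n+m]}\times S.
\]
Together with a class $\gamma$ on $S$ it defines an operator $\q_m(\gamma)$ from the cohomology of $S^{[n]}$ to that of $S^{[n+m]}$.
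Let $\q_m(\gamma)^\dagger$ be its adjoint, and let $\mathbf 1$ be the unit class of $S^{[0]}$.

\begin{thm}[{\cite{N97}, \cite{Gr}, \cite[Ch.~8, 9]{N99}; equivariantly \cite{V}, \cite[\S3]{N16}}]
The operators $\q_m(\gamma)$ commute, and their monomials applied to $\mathbf 1$ span the localized cohomology of $\coprod_nS^{[n]}$. Moreover
\[
[\q_m(\gamma)^\dagger,\q_{m'}(\gamma')]=(-1)^{m-1}m\,\delta_{mm'}\int_S\gamma\gamma'.
\]
\end{thm}

For $S=M$ and $m>0$ put
\[
\alpha(-m)=\q_m([C_\alpha]),\qquad\alpha(m)=(-1)^m\q_m([C_\alpha])^\dagger.
\]
These operators satisfy \eqref{heis}.
Since $C_\alpha$ is compact, they are given by cycles proper over both factors, and so they act on $\bigoplus_nH^*_{S^1}(M^{[n]})$.

\subsection{Vertex operators as Chern classes}\label{secCO}

\subsubsection{}\label{trivial}
Let $L$ be an equivariant line bundle on $S$.
Let $\mathcal Z,\mathcal Z'\subset S^{[n]}\times S^{[n']}\times S$ be the two universal subschemes, and let $\pi$ be the projection along $S$.
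Following \cite{CO}, put
\[
\N_L=\pi_*\bigl(L\cdot(\OO_{\mathcal Z}+\OO_{\mathcal Z'}^*-\OO_{\mathcal Z'}^*\OO_{\mathcal Z})\bigr).
\]
This is a $K$-class of rank $n+n'$ on $S^{[n]}\times S^{[n']}$.
By \S\ref{loc}, its restriction to a fixed point $(J,J')$ is
\begin{equation}\label{NL}
\sum_PL_P\,\N_P,\qquad\text{where}\quad \N_P=\frac{1-(J'_P)^*J_P}{\Delta_P}.
\end{equation}
Let $W_L$ be the operator whose component from $S^{[n]}$ to $S^{[n']}$ has the kernel $c_{n+n'}(\N_L)$.

\begin{lem}
(i) Each $\N_P$ is the class of an actual representation. So the kernel of $W_L$ restricts at $(J,J')$ to $\prod_P\mathrm{eu}(L_P\N_P)$.

(ii) For $S=M$ and the group $S^1$, the operator $W_\OO$ is the identity.
\end{lem}
\begin{proof}
(i) The ideal $J'$ has projective dimension at most $1$, and $\sHom(J',J)$ is the ideal $(J:J')\subset\OO$. Hence
\[
1-(J')^*J=\OO/(J:J')+\sExt^1(J',J).
\]
Both sheaves have finite length, and $\N_P$ is the sum of their stalks at $P$.

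(ii) If $J'\not\subset J$, then $1\in\OO/(J:J')$ is a nonzero invariant vector, so the kernel vanishes at $(J,J')$.
Since $\Delta^*=\Delta$, exchanging $J$ and $J'$ dualizes $\N_P$, so the kernel also vanishes if $J\not\subset J'$.
If $J=J'$, then $\sum_P\N_P=H^0(\sExt^1(J,J))$.
The tangent space $\Hom(J,\OO/J)$ injects into this space, because $\sHom(J,J)=\sHom(J,\OO)$, and both have dimension $2n$.
So the kernel has the same restrictions to the fixed points as the diagonal.
\end{proof}

\subsubsection{}\label{CO}

\begin{thm}[a case of {\cite[Theorem 1]{CO}}]
For $\alpha\in Q$ we have $W_{\OO(C_\alpha)}=\Gamma(\alpha)$ on the localized $S^1$-equivariant cohomology of $\coprod_nM^{[n]}$.
\end{thm}
\begin{proof}
We work with $T$ until the last step.
For sequences $x=(x_m)$, $y=(y_m)$ of classes on $S$ put
\[
\Omega(x)=\exp\Bigl(\sum_{m>0}\q_m(x_m)\Bigr)\mathbf 1,\qquad
Z_{S,L}(x,y)=\bigl\langle W_L\,\Omega(x),\Omega(y)\bigr\rangle .
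\]
We regard $Z_{S,L}$ as a formal power series in the restrictions $x_m|_P$ and $y_m|_P$. Its constant term is $1$.

Let $\C^2$ have tangent weights $t_1,t_2$, and let an extra circle act on the trivial bundle $L$ with weight $\lambda$. Put
\[
G(x,y;t_1,t_2,\lambda)=\log Z_{\C^2,L}=\sum_{r\geq1}G_r,
\]
where $G_r$ has degree $r$ in the scalar variables $x_m,y_m$.
Count cohomological degrees so that $t_1,t_2,\lambda$ have degree $1$.
Then $\q_m(1)$ raises the degree by $m-1$, the kernel has degree $n+n'$, and integration lowers the degree by $2(n+n')$.
So the coefficients of $G_r$ are homogeneous of degree $-r$ in $t_1,t_2,\lambda$.

\smallskip
\emph{Step 1: factorization.}
Let $S_P\simeq\C^2$ be the toric chart centred at $P$.
Near a fixed point, $S^{[n]}$ is a product of Hilbert schemes of the charts.
So the localized cohomology of $\coprod_nS^{[n]}$, with its pairing, is the tensor product of those for the $S_P$.
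Near a fixed point $(J,J',P)$, the cycle defining $\q_m$ is the product of the cycle for $S_P$ with diagonals for the other charts.
So $\q_m(\gamma)=\sum_P\q_m(\gamma|_{S_P})$, each term acting on its own factor.
By Lemma \ref{trivial} (i), $W_L$ is the tensor product of the operators for the charts. Therefore
\begin{equation}\label{factor}
\log Z_{S,L}(x,y)=\sum_PG\bigl(x|_P,\,y|_P;\,t_1^P,\,t_2^P,\,c_1(L)|_P\bigr),
\end{equation}
where $t_1^P,t_2^P$ are the tangent weights at $P$.

\smallskip
\emph{Step 2: only $G_1$ depends on $\lambda$.}
Take $S=\PP^2\supset\C^2$, with origin $P$, and take $L$ trivial of weight $\lambda$.
Insert the classes $(1+s[P])x_m$ and $(1+s[P])y_m$, where $s,x_m,y_m$ are scalar variables.
The class $[P]$ restricts to $t_1t_2$ at $P$ and to $0$ at the other fixed points.
So by \eqref{factor} the coefficient of $s$ in $\log Z_{\PP^2,L}$ is
\[
t_1t_2\sum_r r\,G_r .
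\]
The Hilbert schemes of $\PP^2$ are compact, so the coefficients of $Z_{\PP^2,L}$ in these variables, and hence those of its logarithm, are polynomials in $t_1,t_2,\lambda$.
Thus the coefficients of $t_1t_2G_r$ are homogeneous polynomials of degree $2-r$.
It follows that $G_r=0$ for $r>2$ and that $G_2$ is independent of $\lambda$.

\smallskip
\emph{Step 3: the linear term.}
Let $\mathfrak m=(u,w)\subset\C[u,w]$ be the ideal of the origin.
Let $Y\subset(\C^2)^{[m]}$ be the punctual Hilbert scheme, a compact variety of dimension $m-1$.
We have $t_1t_2\,\q_m(1)\mathbf 1=[Y]$.
For $(n,n')=(m,0)$ the class $\N_L$ is the bundle with fibre $L\otimes\OO/J$, which on $Y$ is $L\oplus(L\otimes\mathfrak m/J)$.
So the coefficient of $x_m$ in $t_1t_2G_1$ is
\[
\int_Yc_m(L\otimes\OO/J)=\lambda\int_Yc_{m-1}(L\otimes\mathfrak m/J).
\]
The last integral has degree $0$, so it can be computed non-equivariantly.
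The section $w$ of $\mathfrak m/J$ vanishes only at $J=(w,u^m)$.
Near this point $Y$ consists of the ideals $(w-\sum_{j=1}^{m-1}a_ju^j,\,u^m)$, and the section is $(a_1,\dots,a_{m-1})$.
So the integral is $1$ and the coefficient is $\lambda$.

For $(n,n')=(0,m)$, Serre duality shows that $\N_L$ is dual to the bundle with fibre $L^*\otimes K_{\C^2}\otimes\OO/J$.
By the same computation, the coefficient of $y_m$ is $(-1)^m(-\lambda-t_1-t_2)$.
With Step 2 we obtain
\[
G-G|_{\lambda=0}=\frac{\lambda}{t_1t_2}\sum_{m>0}\bigl(x_m+(-1)^{m-1}y_m\bigr).
\]

\smallskip
\emph{Step 4: conclusion.}
Substitute this in \eqref{factor} for $S=M$ and $L=\OO(C_\alpha)$. We get
\[
Z_{M,L}(x,y)=Z_{M,\OO}(x,y)\,\exp\sum_{m>0}\int_{C_\alpha}\bigl(x_m+(-1)^{m-1}y_m\bigr).
\]
The denominators in this identity are products of tangent weights of the $M^{[n]}$, which do not vanish on $S^1$. So we may restrict to $S^1$.
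Then $Z_{M,\OO}=\langle\Omega(x),\Omega(y)\rangle$ by Lemma \ref{trivial} (ii).

By Theorem \ref{heisenberg}, $\Omega(x)$ is an eigenvector of $\q_m([C_\alpha])^\dagger$ with eigenvalue $(-1)^{m-1}m\int_{C_\alpha}x_m$.
So the right factor of $\Gamma(\alpha)$ multiplies $\Omega(x)$ by $\exp\sum\int_{C_\alpha}x_m$, and the adjoint of its left factor multiplies $\Omega(y)$ by $\exp\sum(-1)^{m-1}\int_{C_\alpha}y_m$.
Hence
\[
\langle W_L\Omega(x),\Omega(y)\rangle=\langle\Gamma(\alpha)\Omega(x),\Omega(y)\rangle .
\]
The coefficients of $\Omega$ span and the pairing is nondegenerate, so $W_L=\Gamma(\alpha)$.
\end{proof}

\subsection{Main theorem for equivariant cohomologies}\label{mainec}

The odd cohomology of $M^{[n]}$ vanishes by G\"ottsche's formula (\cite[Ch.~6]{N99}).
So the spectral sequence for $H^*_{S^1}(M^{[n]})$ degenerates.
This group is therefore free over $H^*_{S^1}(\mathrm{pt})$, injects into its localization, and surjects onto $H^*(M^{[n]})$.
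For a variety of complex dimension $2n$ we write $H^{\mathrm{mid}}$ for $H^{2n}$.

\begin{thm}
The isomorphism
\[
\bigoplus_\bv H^*_{S^1}(\quiv{0}{\bv})\simeq\bigoplus_\bv H^*_{S^1}(\quiv{\infty}{\bv})\simeq\C Q\otimes\bigoplus_nH^*_{S^1}(M^{[n]})
\]
given by $\Phi$ and $\phi_\bv$, which sends the summand $\bv$ to $F_\bv$, intertwines the action of \S\ref{affine} with the Frenkel-Kac action built from \S\ref{heisenberg}.
It restricts to an isomorphism of $\asl$-modules between the sums of the groups $H^{\mathrm{mid}}_{S^1}$.
\end{thm}
\begin{proof}
The Cartan subalgebra acts by the same scalars on both sides.
We may compare $e_i$ and $f_i$ after localization.
Put $n=n(\bv)$, $n'=n(\bv+\be_i)$ and $L=\OO(-C_{\alpha_i})$.
By \eqref{hecke} and Lemma \ref{diffeo}, the kernel $[\Hk_i(\bv)]$ is carried to $c_{n+n'}(N-1)$ on $M^{[n]}\times M^{[n']}$.
By Proposition \ref{key} and \eqref{NL}, this class equals $c_{n+n'}(\N_L)$.

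By Theorem \ref{CO}, the operator from $M^{[n]}$ to $M^{[n']}$ with this kernel is $\Gamma(-\alpha_i)$.
So $f_i=s_i(\bv)\Gamma(-\alpha_i)$.

Exchanging $J$ with $J'$ and $L$ with $L^*$ dualizes \eqref{NL}.
So the operator in the opposite direction with the same kernel is $(-1)^{n+n'}W_{L^*}=(-1)^{n+n'}\Gamma(\alpha_i)$.
By \eqref{ef} and \eqref{parity},
\[
e_i=(-1)^{v_{i-1}+v_i+n+n'}\,\Gamma(\alpha_i)=s_i(\bv)\,\Gamma(\alpha_i).
\]
These are the formulas \eqref{chev}.
The kernels have middle degree, so the operators preserve the sums of the middle degree groups.
\end{proof}

\begin{rem}
(i) The cocycle $\varepsilon$, the sign of $e_i$, and the sign $(-1)^m$ of $\alpha(m)$ for $m>0$ are those of the arXiv version of \cite{Nagao}; we take $\alpha(m)$ to lower the number of points.
For $i\neq0$ our $f_i$ is the negative of the operator printed there, and in Theorem \ref{FK} we follow \cite{Kac} for the negative roots.
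Both choices are forced by the relation $[e_i,f_i]=h_i$.

(ii) With our sign for $\zeta_0$, the side $\zeta_\infty\cdot\delta<0$ is the one on which the complex of \S\ref{monad} gives torsion free sheaves.
The other side is covered too.
Transposing all matrices identifies $\mathfrak M_{-\zeta_\infty}(\bv)$ with $\quiv{\infty}{\bv}$, inverts $z$, and dualizes $N$.
This multiplies the kernels by $(-1)^{n+n'}$, so the theorem holds for $-\zeta_\infty$ with each $\alpha(m)$ replaced by $(-1)^m\alpha(m)$.
\end{rem}

\section{Representations on ordinary cohomologies}\label{ordinary}

The cycles defining $e_i$, $f_i$ and $\alpha(m)$ are proper over both factors.
They therefore act on ordinary cohomology as well, compatibly with the forgetful map.

\begin{thm}
The isomorphism
\[
\bigoplus_\bv H^*(\quiv{0}{\bv})\simeq\bigoplus_\bv H^*(\quiv{\infty}{\bv})\simeq\C Q\otimes\bigoplus_nH^*(M^{[n]})
\]
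intertwines Nakajima's action with the Frenkel-Kac action, and so does its restriction to the sums of the groups $H^{\mathrm{mid}}$.
\end{thm}
\begin{proof}
The forgetful map is surjective in each degree, and it commutes with the isomorphisms and with both actions. Apply Theorem \ref{mainec}.
\end{proof}

\end{document}
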